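\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title[Permutation modules on nonsingular points]
{A short proof of the structure theorem for the permutation modules
of $O_{2n}^{\pm}(2)$ and $U_m(2)$ on nonsingular points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Hall and Nguyen on the
odd-characteristic permutation modules of $O_{2n}^{\pm}(2)$ ($n\geq3$)
and $U_m(2)$ ($m\geq4$) on nonsingular points. The submodule lattice is
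read off from one uniserial submodule, which is found by descent to
spaces of dimension at most~$3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite classical group, acting on the points
($1$-dimensional subspaces) of its natural module. Kantor and
Liebler~\cite{KL} found the rank~$3$ permutation representations of
these groups. For the action on singular points, the
cross-characteristic permutation modules were worked out by
Liebeck~\cite{L1,L2}, by Lataille, Sin and Tiep~\cite{LST}, and by Sin
and Tiep~\cite{ST}. The groups $O_{2n}^{\pm}(2)$ and $U_m(2)$ also have
rank~$3$ on the set $P$ of nonsingular points, and Hall and
Nguyen~\cite{HN} determined the structure of $\FF P$ for $\FF$ of odd
characteristic. Their proof, the only one known to us, is hardest in
characteristic~$3$. There it draws on the submodule lattices
of~\cite{ST}, on results about representations of small
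degree~\cite{GMST,Ho}, on the theory of Weil characters, and on Brauer
character tables for the smallest groups. Our aim is to prove their
theorem without any of these.

The proof studies the submodule $K$ of functions on $P$ whose Fourier
transform vanishes on all singular vectors. If $T$ denotes the constant
functions, then every submodule of $\FF P$ is a submodule of $T\oplus K$
or the orthogonal complement of one (Proposition~\ref{dichotomy}). So it
is enough to know $K$. This module has a simple socle $X$, and $K=X$
unless the characteristic is~$3$. In that case we take fixed points of
the unipotent radical $R$ of the stabilizer of a singular point. This
turns $K/X$ into the corresponding module for a space of dimension two
less, and it kills no composition factor. Hence $K$ is uniserial of
length at most~$3$, by inspection of spaces of dimension at most~$3$.
Apart from standard facts on forms and modules, we quote only Wall's
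theorem on conjugacy in unitary groups, which serves to identify two
composition factors.

Several ingredients are borrowed. The group $R$ and its orbits are used
in~\cite{L1,HN}; the module $X$ is one of Liebeck's graph submodules,
and Proposition~\ref{dichotomy}(i) is a form of the minimality
statements of those papers. The map with kernel $K$ is a variant of the
incidence map between nonsingular and singular points in~\cite{HN}.
Proposition~\ref{dichotomy}(ii) is modelled on James's submodule
theorem~\cite[Theorem~4.8]{J}. Characters of unipotent radicals are used
to control composition factors in~\cite{ST} and to recognize Weil
modules in~\cite{GMST}. The passage to $R$-fixed points is
Harish-Chandra restriction.

To state the theorem, put $t=\pm2^n$ if $G=O^\pm_{2n}(2)$ and $t=(-2)^m$
if $G=U_m(2)$.

\begin{theorem}[Hall and Nguyen]\label{main}
Let $G$ be $O_{2n}^{\pm}(2)$ with $n\geq3$ or $U_m(2)$ with $m\geq4$,
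let $P$ be the set of nonsingular points of its natural module, and let
$\FF$ be an algebraically closed field of odd characteristic~$\ell$.
Then Tables~\ref{tab1}, \ref{tab2} and~\ref{tab3} give the submodule
lattice and socle series of $\FF P$ and the dimensions of its
composition factors. Here $\delta_{i,j}$ is $1$ when $i$ divides $j$ and
is $0$ otherwise, and $\omega$ is the nontrivial one-dimensional module
of $O^-_{2n}(2)$.
\end{theorem}

Each diagram is a partial order on the composition factors, and its
downward closed subsets correspond to the submodules. The only other
submodules occur in Table~\ref{tab3}, where each diagram has two
sections $\FF\oplus\FF$ and every line in such a section gives a
submodule. The socle layers are obtained by repeatedly removing the
minimal vertices.

Our labels are uniform across the families. For $\ell=3$, our $Y$ is
called $Z$, $W_2$ and $W$ in~\cite{HN} for $O^\pm_{2n}(2)$, $U_{2n}(2)$
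and $U_{2n+1}(2)$ respectively, and for $U_{2n}(2)$ our $X$ and $Z$ are
called $Z$ and $W_1$. We have also corrected a misprint: in
\cite[Table~2]{HN}, the term $\delta_{\ell,2^n-1}$ in $\dim Y$ should be
$\delta_{\ell,2^n+1}$.

In $\S2$ we set up the Fourier transform and the descent. In $\S3$ we
reduce the theorem to the study of $K$ and settle the case $\ell\neq3$.
The groups $O^\pm_{2n}(2)$, $U_{2n}(2)$ and $U_{2n+1}(2)$ in
characteristic~$3$ are the subjects of $\S4$, $\S5$ and $\S6$, and each
of these sections ends with the proof of Theorem~\ref{main} for its
family.

\medskip

\textbf{Notation}: The group $G$ is always the full isometry group. The
point spanned by a vector $x$ is $[x]$. For a module $U$ we write $U^*$
for its dual and $U^R$ for the fixed points of a subgroup~$R$.

\begin{table}[ht]
\caption{The module $\FF P$ for $\ell\neq2,3$.}\label{tab1}
\footnotesize
\begin{tabular}{c@{\qquad\qquad}c}\hline
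$\ell\nmid t-1$ & $\ell\mid t-1$\\ \hline
$\xymatrix@C=8pt@R=8pt{\\ \FF\oplus X\oplus Y}$ &
$\xymatrix@C=8pt@R=8pt{&&\FF\ar@{-}[d]\\ X&\oplus&Y\ar@{-}[d]\\ &&\FF}$\\
\hline
\end{tabular}

\medskip
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{lll}\hline
$G$ & $\dim X$ & $\dim Y$\\ \hline
$O^\pm_{2n}(2)$ & $\frac{(2^n\mp1)(2^{n-1}\mp1)}3$ &
$\frac{2^{2n}-4}3-\delta_{\ell,t-1}$\\
$U_{2n}(2)$ & $\frac{(2^{2n}-1)(2^{2n-1}+1)}9$ &
$\frac{(2^{2n}+2)(2^{2n}-4)}9-\delta_{\ell,t-1}$\\
$U_{2n+1}(2)$ & $\frac{(2^{2n+1}+1)(2^{2n}-1)}9$ &
$\frac{(2^{2n+1}-2)(2^{2n+1}+4)}9-\delta_{\ell,t-1}$\\ \hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{The module $\FF P$ for $\ell=3$ and $G=O^\pm_{2n}(2)$ or
$U_{2n}(2)$.}\label{tab2}
\footnotesize
\begin{tabular}{c@{\qquad\qquad}c}\hline
$3\nmid|P|$ & $3\mid|P|$\\ \hline
$\xymatrix@C=8pt@R=8pt{
&&&X\ar@{-}[dl]\ar@{-}[dr]&\\
\FF&\oplus&Y\ar@{-}[dr]&&Z\ar@{-}[dl]\\
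&&&X&}$ &
$\xymatrix@C=8pt@R=8pt{
\FF\ar@{-}[d]&&X\ar@{-}[dll]\ar@{-}[d]\\
Y\ar@{-}[d]\ar@{-}[drr]&&Z\ar@{-}[d]\\
\FF&&X}$\\ \hline
\end{tabular}

\medskip
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{lllll}\hline
$G$ & $3\mid|P|$ iff & $\dim X$ & $\dim Y$ & $Z$\\ \hline
$O^+_{2n}(2)$ & $n$ even & $\frac{(2^n-1)(2^{n-1}-1)}3$ &
$\frac{(2^n-1)(2^{n-1}+2)}3-1-\delta_{2,n}$ & absent\\
$O^-_{2n}(2)$ & $n$ odd & $\frac{(2^n+1)(2^{n-1}+1)}3-1$ &
$\frac{(2^n+1)(2^{n-1}-2)}3-1+\delta_{2,n}$ & $\omega$\\
$U_{2n}(2)$ & $3\mid n$ & $\frac{(2^{2n}-1)(2^{2n-1}-2)}9$ &
$\frac{(2^{2n}-1)(2^{2n-1}+1)}9-1-\delta_{3,n}$ &
$\dim Z=\frac{2^{2n}-1}3$\\ \hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{The module $\FF P$ for $\ell=3$ and $G=U_{2n+1}(2)$.}\label{tab3}
\footnotesize
\begin{tabular}{c@{\qquad}c@{\qquad}c}\hline
$n\equiv0\pmod 3$ & $n\equiv1\pmod 3$ & $n\equiv2\pmod 3$\\ \hline
$\xymatrix@C=8pt@R=6pt{
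&&X\ar@{-}[d]\\ &&Z\ar@{-}[d]\\ &&\FF\ar@{-}[d]\\
\FF&\oplus&Y\ar@{-}[d]\\ &&\FF\ar@{-}[d]\\ &&Z\ar@{-}[d]\\ &&X}$ &
$\xymatrix@C=14pt@R=10pt{
\FF\ar@{-}[dddr]&&X\ar@{-}[dl]\\
&Z\ar@{-}[dddl]\ar@{-}[d]&\\
&Y\ar@{-}[d]&\\
&Z\ar@{-}[dr]&\\
\FF&&X}$ &
$\xymatrix@C=8pt@R=10pt{
&&&X\ar@{-}[d]&\\
&&&Z\ar@{-}[dl]\ar@{-}[dr]&\\
\FF&\oplus&\FF\ar@{-}[dr]&&Y\ar@{-}[dl]\\
&&&Z\ar@{-}[d]&\\
&&&X&}$\\ \hline
\end{tabular}

\medskip
$\dim X=\frac{(2^{2n+1}+1)(2^{2n}-1)}9$,\quad
$\dim Y=\frac{(2^{2n+1}+1)(2^{2n}-4)}9-\delta_{3,n}$,\quad
$\dim Z=\frac{2^{2n+1}-2}3$.
\end{table}

\section{Preliminaries on the Fourier transform}

In this section $\FF$ is any field of characteristic $\ell\neq2$, and
$V$ may have any dimension, including~$0$. Either $q=2$ and $V$ is an
$\FF_2$-space with a quadratic form $Q$ whose polar form $(\cdot,\cdot)$
is nondegenerate, or $q=4$ and $V$ is an $\FF_4$-space with a
nondegenerate Hermitian form $(\cdot,\cdot)$, linear in the first
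variable, and $Q(x)=(x,x)$. With $\Tr\colon\FF_q\to\FF_2$ the trace,
$$Q(x+y)=Q(x)+Q(y)+\Tr(x,y).$$
A vector is \emph{singular} if $Q(x)=0$; this includes the zero vector.
Put $\psi(c)=(-1)^{\Tr c}$.

The sum $\sum_x(-1)^{Q(x)}$ is multiplicative on orthogonal sums. It
equals $2$ for a hyperbolic plane over $\FF_2$, and $-2$ for an
anisotropic plane over $\FF_2$ or a Hermitian space of dimension~$1$.
Hence it is the number $t$ of $\S1$, and $t^2=|V|$. Substituting $x+v$
for $x$ gives $\sum_x(-1)^{Q(x)}\psi((x,v))=(-1)^{Q(v)}t$. So for
$\epsilon\in\FF_2$,
\begin{equation}\label{gauss}
\sum_{Q(x)=\epsilon}\psi((x,v))=(-1)^{\epsilon+Q(v)}\,\frac t2+
\begin{cases}t^2/2&\text{if }v=0,\\0&\text{otherwise.}\end{cases}
\end{equation}
In particular $|P|=t(t-1)/(2q-2)$.

Write $M=\FF P$, and give it the invariant form
$\langle\cdot,\cdot\rangle$ for which $P$ is an orthonormal basis. Let
$\one$ be the sum of all points of $P$, and put $T=\FF\one$ and
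$S=T^\perp$. We regard $f\in M$ as a function on $V$ which vanishes on
singular vectors and is invariant under nonzero scalars. Its Fourier
transform is
$$\hat f(v)=\sum_{x\in V}f(x)\psi((x,v))=\langle f,h_v\rangle,$$
where $h_v\in M$ takes the value $\sum_{c\neq0}\psi((x,cv))$ at $[x]\in
P$. This value is $q-1$ if $(x,v)=0$ and $-1$ otherwise. Define
$$Df=\hat f|_P-\tfrac t2f,\qquad X=DM,\qquad
K=\{f\in M\mid \hat f(w)=0\text{ for all singular }w\}.$$
Thus $D[x]=h_x-\frac t2[x]$, and $D$ is a self-adjoint
$G$-endomorphism of $M$. Therefore $X\cong M/\ker D=M/X^\perp\cong X^*$.
Finally put
$$k=(t-1)(t-2)/6\quad\text{if }q=2,\qquad
k=(t-1)(t+2)/18\quad\text{if }q=4.$$

\begin{lemma}\label{fourier}
\begin{enumerate}
\item[(i)] For singular $w$ we have $Dh_w=D\one=0$, and
$\hat\one(w)=-t/2$ if $w\neq0$. In particular $X\subseteq K\cap S$.
\item[(ii)] $D$ acts on $K$ as the scalar $-3t/2$. Hence $K=X$ and
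$M=X\oplus X^\perp$ if $\ell\neq3$, while $X\perp K$ if $\ell=3$.
\item[(iii)] There is a submodule $C$ of dimension $k$ with
$X\subseteq C\subseteq K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $w$ be singular and $y$ nonsingular. By \eqref{gauss},
$$\sum_{Q(x)=1}\psi((x,w))\psi((x,y))=-(-1)^{Q(w+y)}\,\tfrac t2
=\tfrac t2\psi((y,w)).$$
Taking $w=0$ gives $D\one=0$, and summing over the nonzero scalar
multiples of $w$ gives $Dh_w=0$. The value of $\hat\one(w)$ is a case of
\eqref{gauss}. As $D$ is self-adjoint, $X$ is orthogonal to $\one$ and
to each~$h_w$.

(ii) For $f\in K$ and nonsingular $y$, \eqref{gauss} gives
$$0=\sum_{Q(w)=0}\hat f(w)\psi((w,y))
=\sum_xf(x)\sum_{Q(w)=0}\psi((w,x+y))
=\tfrac t2\bigl(\hat f(y)+tf(y)\bigr).$$
So $Df=-\frac{3t}2f$. If $\ell\neq3$, then $-2D/(3t)$ is a self-adjoint
projection onto $K$. If $\ell=3$, then $K\subseteq\ker D=X^\perp$.

(iii) The diagonal entries of $D$ are $1-t/2$ if $q=2$ and $-1-t/2$ if
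$q=4$. So over $\QQ$ the projection $-2D/(3t)$ has trace $k$, and the
module $K$ formed over $\QQ$ has dimension~$k$. Its
$\ZZ[\frac12]$-valued elements form a direct summand $\Lambda$ of
$\ZZ[\frac12]P$, of rank $k$, which contains every $D[x]$. Let $C$ be
the span of the image of $\Lambda$ in~$M$.
\end{proof}

From now on $C$ denotes the submodule just constructed, and $L=K/X$.

Suppose that $V$ contains a singular vector $u\neq0$, and put
$V_1=u^\perp/\FF_qu$. The subscript $1$ will mark objects attached to
$V_1$. We also identify $V_1$ with the orthogonal complement of a
hyperbolic plane containing $u$, so that $G_1\leq G$ and $t=qt_1$. Let
$R=R_u$ be the group of isometries $g$ that fix $u$ and act trivially on
$V_1$. Thus $gw=w+\phi_g(w)u$ for $w\in u^\perp$, where
$\phi_g\in\Hom(V_1,\FF_q)$.

Let $\Delta$ be the set of points of $P$ outside $u^\perp$, and
represent them by vectors $x$ with $(x,u)=1$. For two such vectors $x$
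and $x'$ there is exactly one $g\in R$ with $gx=x'$; it has
$\phi_g(w)=(w,x-x')$. For fixed $x$, each element of $V_1$ is the class
of $x-x'$ for exactly $q/2$ choices of $x'$. So $R$ is a $2$-group
acting regularly on $\Delta$, and $g\mapsto\phi_g$ is onto. Its kernel
$R_0$ is trivial if $q=2$. If $q=4$, then $R_0$ is generated by the
transvection $\tau_u\colon x\mapsto x+(x,u)u$, which depends only
on~$[u]$.

The nontrivial characters of the elementary abelian group $R/R_0$ are
$\chi_w(g)=\psi(\phi_g(w))$, with $w\in u^\perp\setminus\FF_qu$ taken
modulo $u$. Call such a pair $(u,w)$ \emph{singular} or
\emph{nonsingular} according as $w$ is. By Witt's theorem, $G$ is
transitive on the pairs of each kind. For a module $U$, let $U_w$ be the
$\chi_w$-eigenspace of $R$. Since $|R|$ is invertible in $\FF$, the
functors $U\mapsto U_w$ and $U\mapsto U^R$ are exact. Put
$$z=z_{u,w}=\sum_{c\in\FF_q}\psi(c)\,h_{w+cu},\qquad
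y=y_{u,w}=\sum_{c\in\FF_q}\psi(c)\,[w+cu],$$
the second for nonsingular pairs only.

\begin{lemma}\label{weights}
\begin{enumerate}
\item[(i)] For a singular pair, $M_w=\FF z$, $\langle z,z\rangle\neq0$
and $K_w=0$.
\item[(ii)] For a nonsingular pair, $K_w=X_w=\FF Dy\neq0$.
\item[(iii)] In every subquotient of $L$, a vector fixed by $R_0$ is
fixed by $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The orbits of $R$ on $P$ are the regular orbit $\Delta$ and, for each
point of $P_1$, its fibre $\{[x+cu]\mid c\in\FF_q\}$. This fibre affords
the characters $\chi_{bx}$ ($b\in\FF_q$), once each, where $\chi_0=1$.
So $\dim M_w$ is $1$ for a singular pair and $2$ for a nonsingular pair.
The vectors $y$ and $z$ lie in $M_w$ by their definitions.

A point of $u^\perp$ is orthogonal to all or none of the vectors $w+cu$,
and a point of $\Delta$ is orthogonal to exactly one. So $z$ vanishes
off $\Delta$ and takes the values $\pm q$ on $\Delta$, whence $\langle
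z,z\rangle=q^2|R|\neq0$. For a singular pair $z\perp K$, so $z\notin K$.
This proves~(i).

For a nonsingular pair, $y$ is supported off $\Delta$, so
$Dy=z-\frac t2y$ is an element of $X_w$ which is not a multiple of $y$.
Then $y\notin K$ by Lemma~\ref{fourier}(ii), so $\dim K_w\leq1$. This
proves~(ii). By (i) and (ii), no nontrivial character of $R/R_0$ occurs
in $L$, which is~(iii).
\end{proof}

Let $\iota\colon M_1\to M$ send each point of $P_1$ to the sum of its
fibre. This is an injective $G_1$-homomorphism, and
\begin{equation}\label{iota}
\langle\iota f,\iota f'\rangle=q\langle f,f'\rangle,\qquad
\langle\iota f,\one\rangle=q\langle f,\one\rangle .
\end{equation}

\begin{lemma}\label{descent}
We have $K^R=\iota K_1$, $C^R=\iota C_1$ and $X^R=\iota X_1$. Hence
there is a $G_1$-isomorphism $L^R\cong L_1$ taking $(C/X)^R$ to
$C_1/X_1$. Moreover, if $f\in M$ and $\hat f$ vanishes on all nonzero
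singular vectors, then $f\in K$.
\end{lemma}

\begin{proof}
The list of orbits shows that $M^R=T\oplus\iota M_1$. For $f_1\in M_1$,
summing over cosets of $\FF_qu$ shows that $\widehat{\iota f_1}$
vanishes off $u^\perp$ and is the pullback of $q\hat f_1$ on $u^\perp$.
So $\iota K_1\subseteq K$ and $D\iota=q\iota D_1$. As $D\one=0$, we get
$X^R=D(M^R)=\iota X_1$.

Let $f=a\one+\iota f_1$, and suppose that $\hat f$ vanishes on nonzero
singular vectors. Evaluating at a singular vector outside $u^\perp$
gives $a=0$. Every singular vector of $V_1$, including $0$, lifts to a
nonzero singular vector of $u^\perp$, so $f_1\in K_1$. This proves
$K^R=\iota K_1$. It also proves the last assertion for $f\in M^R$, and
the general case follows because averaging over $R$ changes neither the
hypothesis nor $\hat f(0)$. Finally, the case $\FF=\QQ$ gives
$\Lambda^R=\iota\Lambda_1$, and averaging over $R$ then gives
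$C^R=\iota C_1$.
\end{proof}

\section{Reduction to the submodule $K$}

In this section $G$ and $\FF$ are as in Theorem~\ref{main}, so $V$ has
Witt index at least~$2$. By Lemma~\ref{fourier}(i), $\one\notin K$. Put
$K^+=T\oplus K$ and $N=K\cap K^\perp$.

\begin{lemma}\label{connected}
Let $\epsilon\in\FF_2$, and let $\xi$ be an $\FF$-valued function on the
points $[x]$ with $Q(x)=\epsilon$. If $\sum_c\psi(c)\xi([w+cu])=0$ for
all pairs $(u,w)$ with $Q(w)=\epsilon$, then $\xi$ is constant.
\end{lemma}

\begin{proof}
Rescaling $u$ shows that $c\mapsto\xi([w+cu])$ is orthogonal to every
nontrivial additive character of $\FF_q$, so it is constant. Taking
$w=x$ and $u=x+x'$, we see that $\xi$ agrees on distinct points $[x]$
and $[x']$ whenever $(x,x')=(x,x)$. After rescaling $x'$, this covers
all nonorthogonal points if $q=4$ and $\epsilon=1$, and all orthogonal
points otherwise. Two points not covered span a nondegenerate plane,
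whose orthogonal complement contains some $x''\neq0$ with
$Q(x'')=\epsilon$. Compare both points with $[x+x'+x'']$ in the first
case and with $[x'']$ in the second.
\end{proof}

\begin{proposition}\label{dichotomy}
\begin{enumerate}
\item[(i)] $X$ is the unique minimal submodule of $K$.
\item[(ii)] For every submodule $U$ of $M$, either $U\subseteq K^+$ or
$U^\perp\subseteq K^+$.
\item[(iii)] If $\ell=3$, then every submodule other than $0$, $T$, $S$
and $M$ lies between $X$ and~$X^\perp$.
\end{enumerate}
\end{proposition}

\begin{proof}
The projection $|R|^{-1}\sum_g\chi_w(g)g$ onto $M_w$ is self-adjoint.
So a submodule $U$ which is not orthogonal to $M_w$ has $U_w\neq0$.

(i) By Lemma~\ref{connected}, only the constant functions are orthogonal
to all the $y_{u,w}$, so these vectors span $S$. For singular $w\neq0$
we have $h_w\notin S$ and $Dh_w=0$, so $X=DS$. Hence any one of the
conjugate vectors $Dy_{u,w}$ generates $X$. A nonzero submodule $U$ of
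$K$ contains a nonconstant function, so it is not orthogonal to some
$y_{u,w}$. Then $U_w\neq0$, and $Dy_{u,w}\in U$ by
Lemma~\ref{weights}(ii).

(ii) We claim that $K^+$ is the space of vectors orthogonal to $z_{u,w}$
for all singular pairs. Indeed $\langle f,z_{u,w}\rangle=\sum_c\psi(c)\hat
f(w+cu)$. By Lemma~\ref{connected}, these sums all vanish exactly when
$\hat f$ is constant on nonzero singular vectors. By
Lemmas~\ref{fourier}(i) and~\ref{descent}, this means $f\in K^+$. Now if
$U\not\subseteq K^+$, then $U_w\neq0$ for some singular pair. By
Lemma~\ref{weights}(i), $U$ contains $z_{u,w}$ and hence all its
conjugates. So $U^\perp\subseteq K^+$.

(iii) By (ii) we may assume that $U\subseteq K^+$. Then $U\subseteq
X^\perp$ by Lemma~\ref{fourier}. If $U\cap K=0$, then $G$ acts trivially
on $U$, so $U\subseteq T$. Otherwise $X\subseteq U$ by~(i).
\end{proof}

\begin{proposition}\label{middle}
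Suppose that $j\in K^\perp$ and $j-\one\in K$. Put $H=K^\perp/N$, and let
$\delta$ be $1$ if $\langle j,j\rangle=0$ and $0$ otherwise. Then
$N^\perp/N=K/N\oplus H$. The module $H$ is $\FF j\oplus Y$ if
$\delta=0$, and is uniserial with factors $\FF,Y,\FF$ and socle $\FF j$
if $\delta=1$. Here $Y$ is simple, nontrivial, not a composition factor
of $K$, and
\begin{equation}\label{dimY}
\dim Y=|P|-\dim K-\dim N-1-\delta.
\end{equation}
\end{proposition}

\begin{proof}
The form induced on $N^\perp/N$ is nondegenerate, and so is its
restriction to $K/N$. This gives the decomposition and shows that $H$ is
nondegenerate. We have $K^+\cap K^\perp=N\oplus\FF j$, and $G$ fixes $j$
modulo $N$. By Proposition~\ref{dichotomy}(ii), every submodule of $H$,
or else its orthogonal complement in $H$, lies in $\FF j$. So the only
submodules of $H$ are $0$, $\FF j$, $j^\perp$ and $H$. Put
$Y=j^\perp/(j^\perp\cap\FF j)$. For a singular pair, $z_{u,w}$ is
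orthogonal to $K^+$ and not to itself, so it has nonzero image in $Y$.
Thus $Y_w\neq0$, whereas $K_w=0$. All the assertions follow.
\end{proof}

The next lemma will deal with three of the four families in
characteristic~$3$.

\begin{lemma}\label{shape}
Suppose that $\ell=3$, that $K\subseteq S$ and $N=X$, and that $Z=K/X$
is zero or a nontrivial simple module. Then $M$ has the diagram shown in
Table~\ref{tab2}, and \eqref{dimY} holds with $\delta=\delta_{3,|P|}$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{middle} with $j=\one$. Since $Z$ is not a
composition factor of $H$, each submodule of $X^\perp/X=Z\oplus H$ is
the sum of a submodule of $Z$ and a submodule $H'$ of $H$. Its preimage
contains $T$ exactly when $j\in H'$, and lies in $S$ exactly when
$H'\subseteq j^\perp$. By Proposition~\ref{dichotomy}(iii), the only
other submodules are $0$, $T$, $S$ and $M$. Also $M/X^\perp\cong X$. If
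$3\nmid|P|$, then $H=\FF\oplus Y$ and $M=T\oplus S$, and this list is
the first diagram. If $3\mid|P|$, then $H$ is uniserial, and the list is
the second.
\end{proof}

\textbf{Proof of Theorem~\ref{main} when $\ell\neq3$}. By
Lemma~\ref{fourier} and Proposition~\ref{dichotomy}(i), $K=X$ is a
nontrivial simple submodule of $S$ of dimension $k$, and $N=0$. Apply
Proposition~\ref{middle} with $j=\one$. Here $\langle j,j\rangle=|P|$,
which vanishes in $\FF$ exactly when $\ell\mid t-1$. So $M=X\oplus H$ is
as in Table~\ref{tab1}, with $\dim Y=|P|-k-1-\delta_{\ell,t-1}$.
\hfill$\Box$

\medskip

For the rest of the paper $\ell=3$. In every dimension,
$X\subseteq K\cap K^\perp\cap S$ by Lemma~\ref{fourier}.

\section{The orthogonal groups $O^\pm_{2n}(2)$}

Let $q=2$. Then $R_0=1$, so $L=L^R\cong L_1$ by
Lemmas~\ref{weights}(iii) and~\ref{descent}, and $C/X$ corresponds to
$C_1/X_1$. We may repeat this until the space has no nonzero singular
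vector.

\medskip

\textbf{Proof of Theorem~\ref{main} when $G=O^\pm_{2n}(2)$}. Note that
$3\mid|P|$ exactly when $t\equiv1\pmod3$.

\medskip

(i) $G=O^+_{2n}(2)$: The descent ends at the zero space, so $L=0$. Thus
$K=N=X$ has dimension $k$, and Lemma~\ref{shape} applies with $Z=0$.

\medskip

(ii) $G=O^-_{2n}(2)$: The descent ends at an anisotropic plane, with
three points $\alpha,\beta,\gamma$ and $t=-2$. For this plane, $K=S$ has
dimension $2=k$, so $C=K$; and $D\alpha=-\one$, so $X=T$. Hence $L$ is
spanned by the image of $\alpha-\beta$, which is negated by the isometry
exchanging $\alpha$ and $\beta$.

It follows that for $V$ itself, $\dim K=k$ and $L$ is a nontrivial
module of dimension~$1$, that is, $L\cong\omega$. Applying the maps
$\iota$ to $\alpha-\beta$ gives, by \eqref{iota}, a vector $f_0\in K\cap
S$ with $\langle f_0,f_0\rangle\neq0$. So $K=X+\FF f_0\subseteq S$ and
$N=X$. Now Lemma~\ref{shape} applies, with $\dim X=k-1$.

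\medskip

In both cases \eqref{dimY} gives the dimension of $Y$ in
Table~\ref{tab2}.\hfill$\Box$

\section{The even-dimensional unitary groups $U_{2n}(2)$}

Let $q=4$ and $m=\dim V$, and write $d_m=\dim L$. Since
$t=(1-3)^m\equiv1-3m\pmod9$, we have $|P|\equiv m\pmod3$. The following
lemma holds for both parities of~$m$.

\begin{lemma}\label{five}
Let $m\geq4$.
\begin{enumerate}
\item[(i)] For submodules $U,U'$ of $L$, we have $U\subseteq U'$ if and
only if $U^R\subseteq U'^R$. Hence the submodule lattice of $L$ embeds
in that of $L_1$.
\item[(ii)] $d_m=5d_{m-2}-4d_{m-4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a nonzero singular vector $u'\in V_1$. Then $u$ and $u'$ span a
totally singular subspace with five points $[a]$. The five involutions
$\tau_a$ commute and are conjugate in $G$. Their product is $1$, because
$$\sum_{c\in\FF_4}(x,u'+cu)(u'+cu)=(x,u)u\quad\text{for all }x\in V.$$
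As five is odd, each common eigenvector is fixed by at least one of
them. By Lemma~\ref{weights}(iii), a vector fixed by $\tau_a$ in a
subquotient of $L$ is fixed by $R_a$. So every nonzero subquotient of
$L$ has nonzero $R$-fixed points. Applied to $(U+U')/U'$, this
proves~(i).

The group $R_a$ permutes the other four points transitively. So a common
eigenvector in $L$ is fixed by exactly one of the five involutions or by
all of them. The fixed space of $\tau_u$ is $L^R\cong L_1$, of dimension
$d_{m-2}$. The fixed space of all five is that of $\tau_{u'}$ on $L_1$,
which has dimension $d_{m-4}$ by Lemmas~\ref{weights}(iii)
and~\ref{descent} applied to $V_1$. Therefore
$d_m=d_{m-4}+5(d_{m-2}-d_{m-4})$.
\end{proof}

\textbf{Proof of Theorem~\ref{main} when $G=U_{2n}(2)$}. For $m=2$ there
are two nonsingular points $\alpha,\beta$, and $h_w=-\one$ for every
nonzero singular $w$. So $K=\FF(\alpha-\beta)$ is nondegenerate, $X=0$,
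and $C=K$ since $k=1$. Thus $d_2=1$, while $d_0=0$.

Now let $m=2n\geq4$. By induction using Lemmas~\ref{descent}
and~\ref{five}, $L$ is simple of dimension $(2^{2n}-1)/3$, and $C=K$.
Applying the maps $\iota$ to $\alpha-\beta$ gives $f_0\in K\cap S$ with
$\langle f_0,f_0\rangle\neq0$. Then $f_0\notin X$, so the simplicity of
$K/X$ gives $K\subseteq S$ and $N=X$. Lemma~\ref{shape} applies with
$Z=L$. We have $\dim K=k$ and $\dim X=k-(2^{2n}-1)/3$, and \eqref{dimY}
gives $\dim Y$.\hfill$\Box$

\section{The odd-dimensional unitary groups $U_{2n+1}(2)$}

For $m=1$ there is one nonsingular point, and $h_0=3\cdot\one=0$. So
$K=M$, $X=0$ and $d_1=1$. The induction also needs the case $m=3$.

\begin{lemma}\label{three}
If $m=3$, then $C=X$, and $L$ is uniserial of length $2$ and
dimension~$3$.
\end{lemma}

\begin{proof}
Here $t=-8$ and $k=3$. The twelve nonsingular points fall into four
\emph{frames}, each made of three mutually orthogonal points. For a
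point $\alpha$, the vector $D\alpha$ is the sum of its frame minus
$\one$. These four vectors span a space of dimension~$3$, so $C=X$.

Write $\tau=\tau_u$, and let $U^-$ denote the $(-1)$-eigenspace of
$\tau$ on a module $U$. In any orthonormal basis the singular vector $u$
has a zero coordinate. So $\tau$ fixes a point of each frame, and hence
each frame, and $X^-=0$. By Lemma~\ref{weights}(iii), $L=L^R\oplus L^-$
with $L^-\cong K^-$.

For singular $w\neq0$, let $r_w=h_w+\one$. This is the sum of the four
nonsingular points of $w^\perp$. By Lemma~\ref{descent}, $r_u$ lies in
$K$ and its image spans $L^R$; so every $r_w$ lies in $K$. Choose
$[w]\neq[u]$. Then $\tau$ moves $[w]$, and
$$s=r_w-r_{\tau w}=h_w-h_{\tau w}$$
is a nonzero vector of $K^-$ which is orthogonal to $K$. The space $M^-$
is nondegenerate, and has dimension $4$ because $\tau$ moves eight
points. So $0\neq K^-\neq M^-$. The group $R$ is the quaternion group of
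order $8$, with centre $\langle\tau\rangle$, so the simple
$R$-submodules of $M^-$ have dimension~$2$. Hence $L^-$ is a simple
$R$-module of dimension~$2$, and $\dim L=3$.

Since $M^-\subseteq S$ and $r_u\notin S$, the space $L^-$ is the
$G$-submodule $(K\cap S)/X$, and $L/L^-$ is trivial. The only other
proper nonzero $R$-submodule of $L$ is $L^R$. If it were $G$-invariant,
it would be trivial and all $r_w$ would be congruent modulo $X$. This
would give $s\in X^-=0$, a contradiction.
\end{proof}

\begin{proposition}\label{odd}
Let $m=2n+1\geq5$. Then $N=K\cap S$, and $K$ is uniserial with series
$0\subset X\subset N\subset K$. Here $\dim X=k$, and $Z=N/X$ is
self-dual of dimension $(2^m-2)/3$. Moreover $K=N\oplus\FF f_0$ as
vector spaces, with $\langle f_0,f_0\rangle=\langle f_0,\one\rangle=1$.
\end{proposition}

\begin{proof}
By induction using Lemmas~\ref{descent}, \ref{five} and~\ref{three}, we
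have $C=X$, and $L$ is uniserial of length at most $2$ and dimension
$(2^m+1)/3$. So $K$ is uniserial by Proposition~\ref{dichotomy}(i).
Applying the maps $\iota$ to the point of a one-dimensional space gives
$f_0\in K$, and its inner products are as stated by \eqref{iota}. Thus
$K/(K\cap S)\cong\FF$, and $(K\cap S)/X$ is simple of dimension
$(2^m-2)/3$. We have $X\subseteq N\neq K$. If $N=X$, then $L$ would be
self-dual, although its socle and head have different dimensions. So
$N=K\cap S$.

It remains to prove that $Z\cong Z^*$. Conjugating coordinates in an
orthonormal basis permutes $P$ and preserves $K$, $S$ and $X$. So the
Brauer character of $Z$ takes the same value on a $3$-regular matrix
$g\in G$ and on $\bar g$. Now $\bar g$ is the transpose of $g^{-1}$, so
it is conjugate to $g^{-1}$ in $GL_m(4)$. By Wall's
theorem~\cite[\S2.6]{W}, two elements of $U_m(2)$ that are conjugate in
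$GL_m(4)$ are conjugate in $U_m(2)$. So the simple modules $Z$ and $Z^*$
have the same Brauer character.
\end{proof}

\textbf{Proof of Theorem~\ref{main} when $G=U_{2n+1}(2)$}. Put
$j=\one-f_0$. By Proposition~\ref{odd}, $j\in K^\perp$ and $\langle
j,j\rangle=|P|-1=2n$ in $\FF$. So Proposition~\ref{middle} applies with
$\delta=\delta_{3,n}$. It gives
$$N^\perp/N=\FF f_0\oplus H,$$
and \eqref{dimY} gives the dimension of $Y$ in Table~\ref{tab3}. By
duality, $X^\perp/N^\perp\cong Z$ and $M/X^\perp\cong X$.

Let $U$ be a submodule of $K^+$. Then $U\subseteq N^\perp$. If $U$ does
not contain $N$, then $U\cap K$ is $0$ or $X$, and $U/(U\cap K)$ is
trivial. The only nonzero trivial submodule of $K^+$, or of
$K^+/X\cong T\oplus L$, is $T$. So $U$ is $0$, $T$, $X$ or $T\oplus X$.
By Proposition~\ref{dichotomy}(ii), the submodules of $M$ are therefore
those between $N$ and $N^\perp$, together with
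\begin{equation}\label{eight}
0,\quad T,\quad X,\quad T\oplus X,\qquad
S\cap X^\perp,\quad X^\perp,\quad S,\quad M.
\end{equation}

(i) $n\not\equiv1\pmod3$: Then $3\nmid|P|$ and $M=T\oplus S$. Both
$(S\cap N^\perp)/N$ and $H$ are complements to $\FF\one$ in $N^\perp/N$,
so they are isomorphic. By the list above, the submodules of $S$ are the
terms of
$$0\subset X\subset N\subset S\cap N^\perp\subset S\cap X^\perp\subset S$$
and those between $N$ and $S\cap N^\perp$. The factors of this series
are $X,Z,H,Z,X$. The module $H$ is uniserial with factors $\FF,Y,\FF$ if
$3\mid n$, and is $\FF\oplus Y$ if $n\equiv2\pmod3$. This gives the
first and third diagrams of Table~\ref{tab3}.

\medskip

(ii) $n\equiv1\pmod3$: Then $T\subseteq S$ and
$N^\perp/N=\FF\one\oplus\FF f_0\oplus Y$, and the image of $S\cap
N^\perp$ is $\FF\one\oplus Y$. In the second diagram of
Table~\ref{tab3}, let the lower trivial vertex stand for $\one$ and the
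upper one for $f_0$. The downward closed sets that omit the lower $Z$
give the first four modules in \eqref{eight}, and those that contain the
upper $Z$ give the last four. The remaining ones give the eight partial
sums of $\FF\one\oplus\FF f_0\oplus Y$.

\medskip

In both cases, the submodules not yet accounted for are the diagonal
ones in the two sections $K^+/N$ and $N^\perp/(K^+)^\perp$, each
isomorphic to $\FF\oplus\FF$.\hfill$\Box$

\end{document}
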